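\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\title{$Q$-operators for the elliptic van Diejen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
Rains and Rosengren showed that the elliptic Ruijsenaars model has a commuting one-parameter family of $Q$-operators. We solve the corresponding problem for van Diejen's model of type $BC_n$, for every $n$ and with no relation between its nine couplings. The kernel is a $2n$-fold elliptic hypergeometric integral of type $A$. We prove that the operators commute with the Hamiltonians, with each other, and with a second family obtained by reflecting the couplings. The last relation is proved by a string of Dixon transformations of types $A$ and $C$, whose cancellations explain the form of the kernel.
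\end{abstract}

\maketitle

Van Diejen's model \cite{vD} is an integrable system of $n$ relativistic particles with hyperoctahedral symmetry. Its Hamiltonian is a difference operator with elliptic coefficients, depending on two nomes $p,q$ and nine couplings $t,u_1,\dots,u_8$. The higher Hamiltonians were found by Komori and Hikami \cite{KH}. The Koornwinder operator, the Inozemtsev system and many Toda chains are limits of this model.

Following \cite{RR}, by a family of \emph{$Q$-operators} we mean integral operators which depend on one extra parameter, and which commute with the Hamiltonians and with each other. The search for such families for many-body systems goes back to Pasquier and Gaudin \cite{PG} and to Kuznetsov and Sklyanin \cite{KS}. For the Ruijsenaars model, which is of type $A$, the kernel is a product of gamma functions. Its commutativity was proved in the hyperbolic case by Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK}, and in the elliptic case by Rains and Rosengren \cite{RR}.

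For van Diejen's model with $n\geq 2$, to our knowledge not even a candidate kernel was available. The product kernels of Ruijsenaars \cite{Ru} and of Komori, Noumi and Shiraishi \cite{KNS} have no free parameter, and they require a relation between the couplings. Rains's interpolation kernel \cite{Rkernel} needs no such relation, but it intertwines two different sets of couplings, and these determine its parameter. For $n=1$ there is the $SU(3)$ integral of Razamat and Sabag \cite{RS}, whose connection with the van Diejen operator is studied in \cite{NNR}. For arbitrary $n$, Baxter operators were recently constructed for a degenerate case, the $BC$ Toda chain \cite{BDK}.

In this article we give a kernel $Q_z(x,y)$ for all $n$, see \eqref{eqQ}. It is an integral over $2n+1$ variables with fixed product. The reflection $(t,u_r)\mapsto(pq/t,pq/u_r)$ is a gauge symmetry of the model, so, as in type $A$, the operators $\mathbf Q_z$ come with a second family $\widetilde{\mathbf Q}_z$. We prove
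\[
[\mathbf Q_z,\widetilde{\mathbf Q}_{z'}]=0,\qquad [\mathbf Q_z,\mathbf Q_{z'}]=0,\qquad [\mathbf Q_z,D]=0,
\]
where $D$ is any of the Hamiltonians. These are Theorem \ref{thmmixed}, Theorem \ref{thmcomm} and Corollary \ref{corall}. Proposition \ref{proplimit} shows that the family is not degenerate.

The method for the first relation is taken from van de Bult's work on quadratic transformations \cite{vdB}. One replaces the cross terms by auxiliary Dixon integrals, a device going back to Gustafson \cite{Gus}, and then transforms one set of variables at a time until the desired symmetry is visible. Here the string alternates between types $A$ and $C$. The kernel is shaped so that the factors produced at each step cancel those which would obstruct the next. Its basic building block is the kernel of the $(A,C)$ inversion of Spiridonov and Warnaar \cite{SW}, which also appears in the duality walls of Gaiotto and Kim \cite{GK}. For the other two relations we use a residue calculation in the style of \cite{KNS}, followed by an expansion around $p=0$ as in the first proof in \cite{RR}.

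We work on an open set of parameters for which all contours are tori. Other parameters are reached only by analytic continuation. We do not derive a Baxter equation for the eigenvalues.

Section 1 fixes notation, and Section 2 recalls the two Dixon transformations and the Hamiltonian. In Section \ref{seckernel} we define the kernel and discuss contours. Sections \ref{secid} and \ref{seccrit} contain two intermediate results, a kernel identity and a criterion for symmetry. The commutation relations are stated and proved in the last two sections.

\section{Notation}
Throughout, $0<|p|,|q|<1$ and
\[
\Gamma(a)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/a}{1-p^jq^ka},\qquad
\theta(a)=\theta(a;p)=\prod_{j\geq0}(1-p^ja)(1-p^{j+1}/a).
\]
We use the following identities without comment:
\begin{gather*}
\Gamma(a)\Gamma(pq/a)=1,\qquad \Gamma(qa)=\theta(a)\Gamma(a),\qquad
\frac1{\Gamma(a)\Gamma(1/a)}=\theta(a;p)\theta(1/a;q),\\
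\theta(p/a)=\theta(a),\qquad \theta(pa)=\theta(1/a)=-\theta(a)/a.
\end{gather*}
An exponent $\pm1$ indicates a product over both signs.

It is convenient to calculate with \emph{lists}, that is, finite multisets in $\mathbb C^*$. A number is a list of length one. For lists $F$ and $G$ we write $F+G$ for their union and $FG$ for the list of all products $fg$. Further, $F^*$ is the list of reciprocals, $\Lambda^2F$ is the list of the $f_if_j$ with $i<j$, and $\det F$ is the product of the entries. We put
\[
\Gamma[F]=\prod_{f\in F}\Gamma(f),\qquad \Gamma[F-G]=\frac{\Gamma[F]}{\Gamma[G]},\qquad \theta[F]=\prod_{f\in F}\theta(f).
\]
Thus $+$ and $-$ inside square brackets never denote arithmetic with numbers.

The letters $X,Y,Z,E$, with or without a prime, denote lists of reciprocal pairs. For instance $x=(x_1,\dots,x_n)$ gives $X=(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$, and a single variable $z$ gives $Z=(z,z^{-1})$. The letters $W,V$ denote plain lists $(w_1,\dots,w_k)$. Fix $\sigma$ with $\sigma^2=pq$. The reflection equation takes the two forms
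\begin{equation}\label{eqcancel}
\Gamma[F+pqF^*]=1,\qquad \Gamma[\sigma XY]=1,
\end{equation}
where the second holds for any two lists of reciprocal pairs.

\section{Dixon integrals and the Hamiltonian}

\subsection{The two Dixon integrals}
Put $\kappa=\prod_{j\geq1}(1-p^j)(1-q^j)$. The integral of type $C$ is
\[
\int_{Y:k}\phi=\frac{\kappa^k}{2^kk!}\int\frac{\phi(y)}{\prod_{i<j}\Gamma(y_i^{\pm1}y_j^{\pm1})\prod_i\Gamma(y_i^{\pm2})}\prod_{i=1}^k\frac{dy_i}{2\pi \mathrm iy_i},
\]
taken over the torus $|y_i|=1$. For $k=0$ it is $\phi$ itself. The integral of type $A$ is
\[
\int_{W:k,b}\phi=\frac{\kappa^{k-1}}{k!}\int\frac{\phi(w)}{\prod_{i\neq j}\Gamma(w_i/w_j)}\prod_{i=1}^{k-1}\frac{dw_i}{2\pi \mathrm iw_i},
\]
taken over the torus $w_1\cdots w_k=b$, $|w_i|=|b|^{1/k}$. Both densities are holomorphic.

\subsection{Known transformations}
We need two results of Rains \cite[Theorems 3.1 and 4.1]{Rtrafo}. If $F$ has length $2k+2l+4$ and $\det F=(pq)^{l+1}$, then
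\begin{equation}\label{eqC}
\int_{Y:k}\Gamma[FY]=\Gamma[\Lambda^2F]\int_{Y:l}\Gamma[\sigma F^*Y].
\end{equation}
If $F$ and $G$ both have length $k+l$ and $\det F\det G=(pq)^l$, then
\begin{equation}\label{eqA}
\int_{W:k,b}\Gamma[FW+GW^*]=\Gamma[FG]\int_{W:l,\,b\det F}\Gamma[F^*W+pqG^*W^*].
\end{equation}
The usual form of \eqref{eqA}, with both products of variables equal to $1$, is obtained by rescaling $W$ on each side. The formulas hold with the stated contours when all entries of the lists in the integrands have modulus less than $1$.

\subsection{The van Diejen operator}
Fix $n\geq1$ and put $N=2n+1$. The couplings are $t=\tau^2$ and the list $U=(u_1,\dots,u_8)$. We choose a number $B$ with
\begin{equation}\label{eqbal}
B^2\,t^{2n-2}\,u_1\cdots u_8=(pq)^{2n+3}.
\end{equation}
This defines $B$ up to sign and does not restrict the couplings. Let $T_i$ be the shift $x_i\mapsto qx_i$. The Hamiltonian is
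\[
H=\sum_{i=1}^n\bigl(A_i^+(x)T_i+A_i^-(x)T_i^{-1}\bigr)+A_0(x),
\]
where $A_i^-(x)=A_i^+(x_1^{-1},\dots,x_n^{-1})$ and
\[
A_i^+(x)=\frac{\theta[x_iU]}{\theta(x_i^2)\theta(qx_i^2)}\prod_{j\neq i}\frac{\theta(tx_ix_j^{\pm1})}{\theta(x_ix_j^{\pm1})},\qquad
A_0(x)=\frac1{2\theta(t)}\sum_{q\xi^2\in\{1,p\}}c_\xi\,\frac{\theta[\xi U]}{\theta(t\xi^2)}\,\frac{\theta[t\xi X]}{\theta[\xi X]}.
\]
The sum has four terms, with $c_\xi=1$ if $q\xi^2=1$ and $c_\xi=(p/\xi)^N/B$ if $q\xi^2=p$. Whenever $H$ is mentioned we assume $\theta(t)\theta(t/q)\neq0$. At the excluded values of $t$ only an additive constant diverges.

This gauge differs slightly from the usual one. In $\Gamma[u_8X]H\Gamma[-u_8X]$ the coupling $u_8$ is replaced by $u_8'=pq/u_8$, and both constants $c_\xi$ with $q\xi^2=p$ become $-(pq)^{n+1}/Bu_8$. This number is a square root of $t^{2n-2}u_1\cdots u_7u_8'/(pq)^2$. Up to normalization, the result is the van Diejen operator as written in \cite{KNS,Ru}, with arbitrary couplings.

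\subsection{Notational remarks}
As in \cite{vdB}, we write $\stackrel{W}{=}$ for an application of \eqref{eqC} or \eqref{eqA} to the variables $W$. The new variables keep the old name, although their number may change. A subscript, as in $H_x$, shows on which variables an operator acts.

\section{The kernel and its contours}\label{seckernel}
For $x,y\in(\mathbb C^*)^n$ and $z\in\mathbb C^*$ we define
\begin{equation}\label{eqQ}
Q_z(x,y)=\int_{W:N,B}\Gamma\bigl[(X+Y+\tau Z)W-\Lambda^2W-t\Lambda^2W-UW\bigr].
\end{equation}
Written out, the integrand is
\[
\prod_{i=1}^{2n+1}\frac{\Gamma(\sqrt t\,z^{\pm1}w_i)\prod_{j=1}^n\Gamma(x_j^{\pm1}w_i)\Gamma(y_j^{\pm1}w_i)}{\prod_{r=1}^8\Gamma(u_rw_i)}
\prod_{1\leq i<j\leq 2n+1}\frac1{\Gamma(w_iw_j)\Gamma(tw_iw_j)}.
\]
The kernel is symmetric under $x\leftrightarrow y$ and under $p\leftrightarrow q$.

Let $\rho=|B|^{1/N}$ be the radius of the contour. We call the parameters \emph{admissible} if
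\begin{equation}\label{eqadm}
|t|,\ |u_r|,\ \rho,\ |\tau z^{\pm1}|\rho<1,\qquad |pq|<|t|\rho^2,\qquad |pq|<|u_r|\rho.
\end{equation}
The integrand then has no poles on the contour as long as $\rho<|x_j|,|y_j|<1/\rho$, and $Q_z$ is holomorphic there. We define an operator on continuous functions on the unit torus by
\[
(\mathbf Q_z\phi)(x)=\int_{Y:n}Q_z(x,y)\,m(y)\,\phi(y),\qquad m(y)=\Gamma[t\Lambda^2Y+UY].
\]
The factor $m$ turns the Dixon density into the elliptic Selberg density with eight parameters, which is the weight function of the model.

The \emph{reflected parameters} are
\[
\bar\tau=\sigma/\tau,\qquad \bar t=pq/t,\qquad \bar U=pqU^*,\qquad \bar B=(pq)^n/B.
\]
They again satisfy \eqref{eqbal}. A bar on any other symbol means that it is formed with these parameters. We have $\bar m=1/m$ and
\[
\bar H=mHm^{-1}.
\]
Indeed, for $A_i^\pm$ this follows from $\theta(pqa/b)=\theta(b/qa)$. The same identity shows that the terms of $\bar A_0$ and $A_0$ with $q\xi^2=1$ agree, and that those with $q\xi^2=p$ differ by the factor $B^2t^{2n-2}u_1\cdots u_8/(pq)^{2n+3}=1$. The second family of operators is therefore
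\[
\widetilde{\mathbf Q}_z=m^{-1}\,\bar{\mathbf Q}_z\,m.
\]

We will use the following remark several times. The parameters form an algebraic torus, with coordinates $p,\sigma,\tau,u_1,\dots,u_7,B$ and the spectral parameters. The conditions \eqref{eqadm} and their reflections are linear inequalities in the logarithms of the absolute values of these coordinates. Any system of such inequalities defines a connected open set. So it suffices to prove a holomorphic identity on a non-empty open subset. We always choose this subset so that every intermediate integrand is continuous on a product of tori, and then Fubini's theorem applies directly.

\section{The kernel identity}\label{secid}

\begin{prop}\label{propid}
Suppose that the parameters are admissible, $|z|=1$, $\rho<|q|$ and $|p|<|t|\rho^2$. Then, for generic $x,y$ on the unit torus,
\[
H_xQ_z(x,y)=H_yQ_z(x,y).
\]
\end{prop}
\begin{proof}
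By continuity we may take all parameters generic. We apply the residue theorem twice. The first application moves $H$ to the variables $W$, and the second shows that the result vanishes. Residues are those of a function times $d\xi/\xi$, normalized so that $1/\theta(\xi/a)$ has residue $1$ at $\xi=a$.

Let $\det W=B$ and put
\[
g_X(\xi)=\frac{\theta[t\xi X]}{\theta[\xi X]},\qquad
\Phi(\xi)=\frac{\theta[\xi U]\,g_X(\xi)}{\theta(q\xi^2)\theta(t\xi^2)}\prod_{k=1}^N\frac{\theta(\xi w_k)}{\theta(w_k/q\xi)}.
\]
Under $\xi\mapsto p\xi$ the function $\Phi$ is multiplied by
\[
\frac{(pqt)^2}{u_1\cdots u_8}\cdot t^{-2n}\cdot\frac{(pq)^N}{B^2}=1.
\]
So its residues on $\mathbb C^*/p^{\mathbb Z}$ add up to zero. There are four kinds of poles.
\begin{itemize}
\item At $\xi=x_i^{\pm1}$ the residue is $\theta(t)A_i^\pm\,(T_i^{\pm1}\Gamma[XW])/\Gamma[XW]$.
\item At $q\xi^2=1$ the product over $k$ is $1$, and $1/\theta(q\xi^2)$ has residue $\frac12$. At $q\xi^2=p$ these numbers are $(-p/\xi)^N/B$ and $-\frac12$. As $N$ is odd, the four residues add up to $\theta(t)A_0(x)$.
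\item At $t\xi^2\in p^{\mathbb Z}$ the value $g_X(\xi)$ does not depend on $x$, so neither does the residue.
\item At $\xi=w_i/q$ the residue is $-C_i\,g_X(w_i/q)$, where
\[
C_i=\frac{\theta[w_iU/q]}{\theta(tw_i^2/q^2)}\prod_{k\neq i}\frac{\theta(w_iw_k/q)}{\theta(w_k/w_i)}.
\]
\end{itemize}
Let $I(W)$ be the integrand of \eqref{eqQ} divided by $\prod_{i\neq j}\Gamma(w_i/w_j)$, viewed as a function of $N$ free variables. Subtracting the residue identities for $x$ and for $y$ gives
\begin{equation}\label{eqdiff}
\theta(t)(H_x-H_y)I(W)=\sum_{i=1}^NI(W)\,C_i\,\bigl(g_X(w_i/q)-g_Y(w_i/q)\bigr).
\end{equation}

Let $W^{(i)}$ be $W$ with $w_i$ replaced by $\xi=w_i/q$. Then
\[
\frac{I(W)}{I(W^{(i)})}=\frac{\theta[\xi(X+Y+\tau Z)]}{\theta[\xi U]}\prod_{k\neq i}\frac{\theta(w_k/w_i)}{\theta(\xi/w_k)\theta(\xi w_k)\theta(t\xi w_k)}.
\]
Hence the $i$th term of \eqref{eqdiff} equals $(IS_i)(W^{(i)})$, where
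\[
S_i(W)=\frac{\theta[\tau w_iZ]\,h(w_i)}{\theta(tw_i^2)\prod_{k\neq i}\theta(w_i/w_k)\theta(tw_iw_k)},\qquad
h(\xi)=\theta[t\xi X+\xi Y]-\theta[\xi X+t\xi Y].
\]

The product $IS_i$ is holomorphic on the region where $\rho\leq|w_k|\leq\rho/|q|$ for all $k$. Indeed, $I$ is holomorphic there by \eqref{eqadm} and $\rho<|q|$. The zeros of $\theta(tw_i^2)$ are zeros of $h(w_i)$, by the third item above. The factor $\theta(w_i/w_k)$ cancels against $1/\Gamma((w_i/w_k)^{\pm1})$. Finally, $\theta(tw_iw_k)$ changes $1/\Gamma(tw_iw_k)$ into $1/\Gamma(qtw_iw_k)$, whose poles satisfy $|tw_iw_k|\leq|p|$.

In the variables $W^{(i)}$, the $i$th term is integrated over the torus with product $B/q$, $i$th radius $\rho/|q|$ and other radii $\rho$. Within the above region we can move it to the torus with all radii equal. Therefore $\theta(t)(H_x-H_y)Q_z$ is a multiple of the integral of $I\sum_iS_i$ over one common torus.

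It remains to show that $\sum_iS_i=0$. Consider
\[
\Psi(\xi)=\frac{\theta[\tau\xi Z]\,h(\xi)}{\theta[\xi W^*+t\xi W]}.
\]
The denominator and both terms of the numerator have the form $\theta[\xi F]$, with $F$ of length $2N$ and $\det F=t^N$. So $\Psi(p\xi)=\Psi(\xi)$. The map $F\mapsto tF^*$ fixes the list in the denominator and interchanges the two lists in the numerator. So $\Psi(1/t\xi)=-\Psi(\xi)$, and the form $\Psi\,d\xi/\xi$ is invariant under $\xi\mapsto1/t\xi$. Its residues at $w_i$ and at $1/tw_i$ are thus both equal to $S_i$. There are no other poles, and we conclude that $2\sum_iS_i=0$.
\end{proof}

To compose kernels we also need the standard symmetry of $H$. We include the proof in order to check the contours.

\begin{lemma}\label{lemsym}
Let $|p|<|q|$ and $|t|,|u_r|<1$. If $\phi$ and $\psi$ are holomorphic near the region $|q|\leq|x_j|\leq1/|q|$, then
\[
\int_{X:n}(H\phi)\,\psi\,m=\int_{X:n}\phi\,(H\psi)\,m.
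\]
\end{lemma}
\begin{proof}
Since $|p|<|q|$, the function $A_0$ has no poles on the unit torus. Let $\Delta$ be $m$ times the density of type $C$. The difference equation of $\Gamma$ gives $T_i(A_i^-\Delta)=A_i^+\Delta$. Up to a factor which is holomorphic in $x_i\in\mathbb C^*$, the function $A_i^+\Delta$ equals
\[
\frac{\theta(x_i^{-2};q)}{\theta(qx_i^2;p)}\,\Gamma[qx_iU+x_i^{-1}U]\prod_{j\neq i}\Gamma(qtx_ix_j^{\pm1})\Gamma(tx_i^{-1}x_j^{\pm1}).
\]
This has no poles for $1\leq|x_i|\leq1/|q|$ and $|x_j|=1$. Indeed, the only zeros of the denominator in that range are at $qx_i^2=1$, where the numerator vanishes as well. In the integral of $A_i^+\Delta\,(T_i\phi)\,\psi$ we may therefore move $x_i$ to the circle of radius $1/|q|$ and then substitute $x_i\mapsto x_i/q$. This gives the integral of $A_i^-\Delta\,\phi\,T_i^{-1}\psi$. The same holds with $\phi$ and $\psi$ interchanged, and summing over $i$ proves the lemma.
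\end{proof}

\section{The symmetry criterion}\label{seccrit}
We now let $p$ tend to $0$ along a curve on which $H$ degenerates to the Koornwinder operator. Put
\begin{equation}\label{eqcurve}
p=s^2,\qquad u_r=sv_r\quad(5\leq r\leq8),\qquad B=s^Nb,
\end{equation}
and keep $q,\tau,u_1,\dots,u_4,v_5,\dots,v_8,b$ fixed. With $a=u_1u_2u_3u_4$, equation \eqref{eqbal} becomes $b^2t^{2n-2}av_5v_6v_7v_8=q^{2n+3}$. We require
\[
|t|,|u_1|,\dots,|u_4|<1,\qquad |t||b|^{2/N}>1,\qquad |v_r||b|^{1/N}>|q|.
\]
This can be arranged by taking $b$ large and then $u_1$ small. For $|z|=1$ and small $s\neq0$, the hypotheses of Proposition \ref{propid} and Lemma \ref{lemsym} hold.

We call the curve \emph{generic} if $q,t,a$ are algebraically independent over $\mathbb Q$. The points with small $s$ on generic curves are dense in a non-empty open set of admissible couplings and nomes. So it suffices to check a holomorphic identity along generic curves.

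Two expansions will be needed. First, $Q_z(x,y)$ is holomorphic at $s=0$, and its Taylor coefficients are Laurent polynomials in $x$ and $y$. To see this, substitute $W=sV$ in \eqref{eqQ}. The contour becomes independent of $s$, and the integrand becomes
\[
\Gamma\bigl[s(X+Y+\tau Z)V+q\Lambda^2V^*+qt^{-1}\Lambda^2V^*\bigr]\prod_{r=1}^4\Gamma[squ_r^{-1}V^*]\prod_{r=5}^8\Gamma[qv_r^{-1}V^*].
\]
Every factor is holomorphic at $s=0$, uniformly on the contour. The variables $x,y$ occur only in factors $\Gamma(sc)$, whose Taylor coefficients are Laurent polynomials in $c$.

Second, on a generic curve $H=H^{(0)}+sH^{(1)}+\cdots$, where each $H^{(j)}$ is a difference operator with coefficients in $\mathbb C(x)$. This is clear for $A_i^\pm$ and for the terms of $A_0$ with $q\xi^2=1$. In the other two terms $\xi=\pm sq^{-1/2}$. There $c_\xi$ is independent of $s$, the factor $\theta[\xi U]$ is holomorphic at $s=0$, and $\theta(t\xi^2)=\theta(q/t)$ does not vanish at $s=0$. These two terms contribute a constant to $H^{(0)}$.

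\begin{prop}\label{propcrit}
Fix a generic curve \eqref{eqcurve}. Let $K(x,y)$ be a formal Laurent series in a root of $s$, with coefficients in $\mathbb C(x)\otimes\mathbb C(y)$. If $H_xK=H_yK$, then $K(x,y)=K(y,x)$.
\end{prop}
\begin{proof}
Order monomials lexicographically, corresponding to $|x_1|\gg\dots\gg|x_n|\gg1$. Every non-zero rational function then has a leading monomial $x^\nu$ with $\nu\in\mathbb Z^n$. At $s=0$ the leading terms of $A_i^+$, $A_i^-$ and $A_0$ are $aq^{-1}t^{2n-i-1}$, $t^{i-1}$ and a constant $e$, possibly zero. Hence $H^{(0)}$ maps $x^\nu+(\text{lower terms})$ to $e_\nu x^\nu+(\text{lower terms})$, where
\[
e_\nu=e+\sum_{i=1}^n\bigl(at^{2n-i-1}q^{\nu_i-1}+t^{i-1}q^{-\nu_i}\bigr).
\]
On a generic curve the numbers $e_\nu$ are distinct.

This has two consequences. Each eigenspace of $H^{(0)}$ in $\mathbb C(x)$ has dimension at most one, since all its non-zero elements have the same leading monomial. Also, $H^{(0)}$ is diagonalizable on each finite-dimensional invariant subspace. Indeed, in a basis with distinct leading monomials it is triangular with distinct diagonal entries.

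Now $K(x,y)-K(y,x)$ satisfies the same equation as $K$. Suppose that it is non-zero, and let $K_0$ be its lowest coefficient. Then $K_0$ is antisymmetric and $H^{(0)}_xK_0=H^{(0)}_yK_0$. Write $K_0=\sum_j\phi_j(x)\psi_j(y)$ with both finite families linearly independent. The equation shows that the spans of the $\phi_j$ and of the $\psi_j$ are invariant under $H^{(0)}$. Expand $K_0$ in eigenbases of these spans. Only products of eigenfunctions with equal eigenvalues can occur, and these are multiples of $\phi(x)\phi(y)$. So $K_0$ is also symmetric, which is a contradiction.
\end{proof}

\section{The first commutation relation}
We first compare the two families. The reflected parameters are not admissible near $s=0$ on the curves \eqref{eqcurve}, so the criterion above does not apply. Instead we transform the kernel of the product until it is visibly symmetric.

\begin{thm}\label{thmmixed}
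Suppose that the parameters are admissible with $z$, and that the reflected parameters are admissible with $z'$. Put
\[
S(x,x')=\int_{Y:n}Q_z(x,y)\,\bar Q_{z'}(y,x').
\]
Then $m(x)S(x,x')=m(x')S(x',x)$ on the unit torus. Equivalently,
\[
\mathbf Q_z\widetilde{\mathbf Q}_{z'}=\widetilde{\mathbf Q}_{z'}\mathbf Q_z.
\]
\end{thm}
\begin{proof}
With respect to $\int_{X':n}$, the two products of operators have kernels $S(x,x')$ and $m(x)^{-1}S(x',x)m(x')$. This gives the equivalence. We first carry out the calculation and check the contours afterwards.

The $Y$-integral has the list of parameters $W+V$, of length $4n+2$ and determinant $B\bar B=(pq)^n$. So \eqref{eqC} applies with $l=n-1$, and
\begin{align*}
S(x,x')&=\int_{Y:n}\int_{W:N,B}\int_{V:N,\bar B}\Gamma\bigl[(W+V)Y-\Lambda^2W-\Lambda^2V\bigr]\\
&\qquad\times\Gamma\bigl[(X+\tau Z)W+\bar UW^*+\bar t\Lambda^2W^*\bigr]\,\Gamma\bigl[(X'+\bar\tau Z')V+UV^*+t\Lambda^2V^*\bigr]\\
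&\stackrel{Y}{=}\int_{Y:n-1}\int_{W:N,B}\int_{V:N,\bar B}\Gamma\bigl[(X+\tau Z+V)W+(\bar U+\sigma Y)W^*+\bar t\Lambda^2W^*\bigr]\\
&\qquad\times\Gamma\bigl[(X'+\bar\tau Z')V+(U+\sigma Y)V^*+t\Lambda^2V^*\bigr].
\end{align*}
One cross term is left for each of $W$ and $V$. To remove them put $f=\bar t^{\,n}/B$, so that $f^{-1}=t^n/\bar B$. The list $\bar\tau W^*+pq/(\bar\tau f)$ has length $2n+2$ and determinant $pq$. By \eqref{eqC} with $l=0$, and by its reflected version,
\[
\Gamma[\bar t\Lambda^2W^*]=\int_{E:n-1}\Gamma[\bar\tau EW^*+fW-\bar\tau fE],\qquad
\Gamma[t\Lambda^2V^*]=\int_{E':n-1}\Gamma[\tau E'V^*+f^{-1}V-\tau f^{-1}E'].
\]
From now on each of $Y,E,E'$ consists of $n-1$ pairs, and $\iiint$ denotes the integral over these three sets. We have reached
\begin{align*}
S(x,x')&=\iiint\int_{W:N,B}\int_{V:N,\bar B}\Gamma\bigl[(X+\tau Z+f+V)W+(\bar U+\sigma Y+\bar\tau E)W^*-\bar\tau fE\bigr]\\
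&\qquad\times\Gamma\bigl[(X'+\bar\tau Z'+f^{-1})V+(U+\sigma Y+\tau E')V^*-\tau f^{-1}E'\bigr].
\end{align*}

The $W$-integral is now of the form \eqref{eqA}, with $F=X+\tau Z+f+V$ and $G=\bar U+\sigma Y+\bar\tau E$. Both lists have length $4n+4$, and by \eqref{eqbal}
\[
\det F\det G=tf\bar B\cdot\frac{(pq)^{n+7}\,\bar t^{\,n-1}}{u_1\cdots u_8}=(pq)^{2n+3}.
\]
We simplify the prefactor $\Gamma[FG]$ by \eqref{eqcancel}. The terms $\sigma XY$ and $\sigma ZE$ drop out, $\bar\tau fE$ cancels $-\bar\tau fE$, and $(\bar U+\sigma Y)V$ cancels $(U+\sigma Y)V^*$. With $c=\Gamma[(\tau Z+f)\bar U]$ and $B'=(pq)^ntf$ we obtain
\begin{align*}
S(x,x')&\stackrel{W}{=}\frac{c}{\Gamma[UX]}\iiint\int_{W:N+2,B'}\int_{V:N,\bar B}\Gamma\bigl[\bar\tau XE+\sigma(\tau Z+f)Y\bigr]\\
&\qquad\times\Gamma\bigl[(X+\tau^{-1}Z+f^{-1})W+(U+\sigma Y+\sigma\tau E)W^*\bigr]\\
&\qquad\times\Gamma\bigl[(X'+\bar\tau Z'+f^{-1}+\bar\tau E)V+(W+\tau E')V^*-\tau f^{-1}E'\bigr].
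\end{align*}

For the $V$-integral we have $F=X'+\bar\tau Z'+f^{-1}+\bar\tau E$ and $G=W+\tau E'$. Both lists have length $4n+1$, with $\det F=B$ and $\det G=(pq)^{2n}/B$. In $\Gamma[FG]$ the terms $\sigma Z'E'$ and $\sigma EE'$ drop out, $\tau f^{-1}E'$ cancels $-\tau f^{-1}E'$, and $\bar\tau EW$ cancels $\sigma\tau EW^*$. Collect the terms which involve none of $X,X',E,E'$ in the list
\[
L=\sigma(\tau Z+f+W^*)Y+(\tau^{-1}Z+\bar\tau Z'+f^{-1}+f^{-1})W+UW^*+pqW^*V^*+(\bar\tau^{-1}Z'+f)V.
\]
Then
\begin{align*}
S(x,x')&\stackrel{V}{=}\frac{c}{\Gamma[UX]}\iiint\int_{W:N+2,B'}\int_{V:2n,(pq)^n}\Gamma\bigl[L+(X+X')W+X'V\bigr]\\
&\qquad\times\Gamma\bigl[(\bar\tau X+\bar\tau^{-1}V)E+(\tau X'+\sigma\bar\tau V^*)E'\bigr]\\
&\stackrel{E}{=}\frac{c}{m(x)}\iiint\int_{W:N+2,B'}\int_{V:2n,(pq)^n}\Gamma\bigl[L+\bar t^{\,-1}\Lambda^2V+(X+X')(W+V)\bigr]\\
&\qquad\times\Gamma\bigl[(\tau X+\sigma\bar\tau V^*)E+(\tau X'+\sigma\bar\tau V^*)E'\bigr].
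\end{align*}
The last step is \eqref{eqC} with $k=l=n-1$ for the list $\bar\tau X+\bar\tau^{-1}V$, which has length $4n$ and determinant $(pq)^n$. We also used $\Gamma[\bar t\Lambda^2X]=1/\Gamma[t\Lambda^2X]$. The final integral is invariant under $(X,E)\leftrightarrow(X',E')$, which is the assertion.

It remains to justify the steps. Take $x,x',z,z'$ on the unit circle and $|t|=|u_r|=|pq|^{1/2}$. Say that a number has order $\alpha$ if its modulus is $|pq|^\alpha$. Then $\tau,\bar\tau$ have order $\frac14$, the numbers $B,\bar B$ have order $\frac n2$, and $f$ has order $0$. The original variables $W,V$ have order $\alpha$, the new $W$ has order $\beta$, and the new $V$ has order $\frac12$, where
\[
0<\alpha=\frac n{4n+2}<\frac14<\beta=\frac{2n+1}{4n+6}<\frac12 .
\]
On either side of each use of \eqref{eqC} and \eqref{eqA}, every entry in the integrand has order at least
\[
\min\bigl(\alpha,\ \tfrac14-\alpha,\ \beta-\tfrac14,\ \tfrac12-\beta\bigr)>0.
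\]
The entries of the prefactors are products of two such entries, so they have positive order too. Every list which occurs with a minus sign has entries of order less than $1$. Thus all transformations hold with tori as contours, and all integrands are continuous on these tori.

These strict inequalities persist in a neighbourhood of the chosen parameters, on which both admissibility conditions hold. The general case follows from the remark at the end of Section \ref{seckernel}.
\end{proof}

The calculation shows what each factor of \eqref{eqQ} is for. The factor $1/\Gamma[\Lambda^2W]$ absorbs the prefactor of the first transformation. The couplings $U$ cancel against their reflections after the transformation in $W$. The multiplier $\sqrt t$ is the one for which $Z$ decouples from $E$.

\section{The second commutation relation}

\begin{thm}\label{thmcomm}
If the parameters are admissible with both $z$ and $z'$, then
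\[
\mathbf Q_z\mathbf Q_{z'}=\mathbf Q_{z'}\mathbf Q_z.
\]
\end{thm}
\begin{proof}
Put
\[
K(x,x')=\int_{Y:n}Q_z(x,y)\,m(y)\,Q_{z'}(y,x').
\]
Since $Q_z$ and $Q_{z'}$ are symmetric, we have to show that $K(x,x')=K(x',x)$. It suffices to do this for $|z|=|z'|=1$ and for small $s$ on a generic curve \eqref{eqcurve}. There Proposition \ref{propid}, Lemma \ref{lemsym} and again Proposition \ref{propid} give
\[
H_xK=\int_{Y:n}(H_yQ_z)\,m\,Q_{z'}=\int_{Y:n}Q_z\,m\,(H_yQ_{z'})=H_{x'}K.
\]
The weight is holomorphic at $s=0$, uniformly on the unit torus. So $K$ is holomorphic at $s=0$, and its Taylor coefficients are Laurent polynomials in $x,x'$. By Proposition \ref{propcrit} its Taylor series is symmetric, and hence so is $K$.
\end{proof}

Applied to the reflected parameters, the theorem shows that the operators $\widetilde{\mathbf Q}_z$ commute among themselves. If $p,q,\tau,u_r,B$ are positive and $|z|=1$, then $Q_z$ is real on the unit torus and the weight is non-negative. In that case the $\mathbf Q_z$ are commuting self-adjoint Hilbert--Schmidt operators.

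The same criterion extends Proposition \ref{propid} to the higher Hamiltonians.

\begin{cor}\label{corall}
Let $D$ be a $q$-difference operator which commutes with $H$. Suppose that its coefficients are rational expressions in monomials, and in theta functions of monomials, in $x$ and the parameters. Fractional powers of the parameters are allowed. Then
\[
D_xQ_z(x,y)=D_yQ_z(x,y)
\]
for admissible parameters with $\rho$ so small that both sides are defined. In particular this holds for all the Hamiltonians of \cite{KH}, written in our gauge. The same is true with $p$ and $q$ interchanged.
\end{cor}
\begin{proof}
Take a generic curve on which no denominator in $D$ vanishes identically. The coefficients of $D$ expand as Laurent series in a root of $s$ over $\mathbb C(x)$. So $K=D_xQ_z$ is a series of the kind considered in Proposition \ref{propcrit}, and
\[
H_xK=D_xH_xQ_z=D_xH_yQ_z=H_yK.
\]
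Hence $K$ is symmetric, which is the claim on this curve. It extends to the other parameters by analytic continuation. The last statement follows from the symmetry of \eqref{eqQ} in $p$ and $q$.
\end{proof}

Finally we check that these relations do not hold for a trivial reason. Let $\mathrm{sp}_\lambda$ denote the irreducible symplectic characters.

\begin{prop}\label{proplimit}
Fix $B$ and $\zeta$ with $0<|B|<1$ and $0<|\zeta|\leq1$. There is a limit of admissible parameters, with $\tau z=\zeta$, in which the weight tends to the Weyl measure of $Sp(2n)$ and
\[
Q_z(x,y)\to\sum_{\lambda_1\geq\dots\geq\lambda_n\geq0}\frac{(B\zeta)^{\lambda_1}}{1-B\zeta}\,\mathrm{sp}_\lambda(x)\,\mathrm{sp}_\lambda(y).
\]
Consequently, for generic admissible parameters, $\mathbf Q_z$ has infinite rank, and the operators $\mathbf Q_z$ span an infinite-dimensional space as $z$ varies.
\end{prop}
\begin{proof}
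Take $t=(pq)^\alpha$ and $u_r=B^{-1/4}(pq)^\beta$ with $8\beta=2n+3-(2n-2)\alpha$. For $\alpha<1$ close to $1$ we have $0<\beta<1$. Let $p=q\to0$ through positive values. The parameters are eventually admissible, the weight has the stated limit, and the integrand of \eqref{eqQ} tends uniformly to
\[
\frac1{\prod_i(1-\zeta w_i)}\cdot\frac{\prod_{i<j}(1-w_iw_j)}{\prod_{i,j}(1-x_j^{\pm1}w_i)(1-y_j^{\pm1}w_i)}
=\sum_{k\geq0}\zeta^kh_k(w)\sum_{\ell(\mu)\leq2n}\mathrm{sp}_\mu(x,y)\,s_\mu(w).
\]
Here $h_k$ are the complete symmetric functions and $s_\mu$ the Schur functions. We used Littlewood's identity and the fact that universal symplectic characters of length $2n+1$ vanish on $Sp(4n)$, see \cite{KT}.

The limiting $W$-integral sends $s_{(k^N)}$ to $B^k$ and all other Schur functions to $0$. By Pieri's rule the limit of $Q_z$ is therefore $\sum_k(B\zeta)^k\,\mathrm{sp}_{(k^{2n})}(x,y)$. The stated formula now follows from Okada's branching rule \cite{Ok},
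\[
\mathrm{sp}_{(k^{2n})}(x,y)=\sum_{\lambda\subset(k^n)}\mathrm{sp}_\lambda(x)\,\mathrm{sp}_\lambda(y).
\]

For the last assertion let $M_{ij}(z)=\int_{X:n}m\,\mathrm{sp}_{(i)}\,\mathbf Q_z\mathrm{sp}_{(j)}$. Its limit is $\delta_{ij}(B\zeta)^i/(1-B\zeta)$. So for each $k$ the holomorphic functions $\det(M_{ij}(z))_{i,j\leq k}$ and $\det(M_{ii}(z_j))_{i,j\leq k}$ do not vanish identically. The assertion holds outside the resulting countable union of proper analytic subsets.
\end{proof}

\end{document}
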